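\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}

\title{Private Continual Counting of Subgraphs and Joins under Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deletions can make the private continual release of a statistic polynomially less accurate than a single release. Aamand, Chen, and Silwal showed that multiplicative error removes this gap for distinct elements and $F_2$, and asked whether it helps for counting triangles. We show that it removes the gap for \emph{every} constant-degree polynomial with non-negative coefficients, and so for all subgraph counts and join sizes. On strict turnstile streams, our event-level $(\eps,\delta)$-private algorithm runs in polynomial time, has multiplicative error $1+\eta$, and has additive error polylogarithmic times the largest derivative of the polynomial at the current data. For triangles in a fully dynamic graph on $N$ vertices and small constant $\eta$, the additive error is $\tO(N)$, which is optimal up to logarithms. We also determine the optimal purely additive error for triangles over $T$ updates. It is $\tilde\Theta(\min\{T,\,T^{3/8}N^{5/8},\,T^{1/4}N,\,N^2\})$, improving both the upper and the lower bound of Raskhodnikova and Steiner by polynomial factors.
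\end{abstract}

\section{Introduction}

In the continual release model of differential privacy (DP)~\cite{DNPR10,CSS11}, an algorithm watches a dataset change and publishes a statistic after each of $T$ updates. A running sum can be published with error polylogarithmic in $T$. Nonlinear statistics are much harder, especially when data can be deleted, because one record may then affect the output in a new way at every step. Counting distinct elements requires additive error $\Omega(T^{1/4})$~\cite{JKRSS23}. Counting triangles in a graph on $N$ vertices requires additive error $\Omega(N^2)$ on long streams~\cite{RS25}, although $O(N)$ suffices for a single release.

Aamand, Chen, and Silwal~\cite{ACS26} showed that such barriers can disappear when the estimates may also have multiplicative error. They obtained polylogarithmic additive error for distinct elements and for the second frequency moment $F_2$, by hashing the stream into counters and keeping each counter private. They asked whether a small multiplicative error also helps for triangle counting. This problem calls for a different method, since the triangle count has no small sketch~\cite{BKS02}.

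We show that the phenomenon does not depend on sketches. \textbf{Any statistic that counts patterns of constant size can be tracked under insertions and deletions with $1+\eta$ multiplicative error and, up to logarithms, the additive error of a single release.}

\subsection{Our Results}

We consider strict turnstile streams of length $T$ over $n$ items, with frequency vector $x_t\in\mathbb Z_{\ge0}^n$ at time $t$. Fully dynamic graphs are the special case in which items are vertex pairs and frequencies are $0$ or $1$. Privacy is at the event level (Section~\ref{sec:prelim}). The notation $\tO$ hides powers of $\log(nT/\delta)$ and $1/\eps$, and $\tO_\eta$ also hides powers of $1/\eta$.

\begin{definition}[Error]
Estimates $\hat Y_t$ of values $Y_t\ge0$ have error $(1+\eta,\beta)$ if $|\hat Y_t-Y_t|\le\eta Y_t+\beta$ for all $t$. Here $\beta$ may depend on $t$. The error is \emph{purely additive} if $\eta=0$.
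\end{definition}

\begin{definition}[Counting Polynomials]
A \emph{counting polynomial} is a polynomial $f$ with non-negative coefficients. Its \emph{sensitivity} $\Lambda(f,x)$ at a point $x\ge0$ is the largest value at $x$ of a partial derivative of $f$ of order at least one.
\end{definition}

\paragraph{Counting Polynomials}
Our main result covers all counting polynomials of constant degree.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro-main}
For every constant $d$ there is a polynomial-time $(\eps,\delta)$-DP algorithm that tracks any counting polynomial $f$ of degree $d$ on strict turnstile streams with error $(1+\eta,\ \tO_\eta(\Lambda(f,x_t)))$. The same holds simultaneously for polynomially many, adaptively chosen, counting polynomials.
\end{theorem}

The algorithm is private on all such streams and is given no bound on $\Lambda$. The term $\Lambda$ is what one release already costs. Indeed, if $f$ is multilinear and $x$ is Boolean, each derivative is a signed sum of at most $2^d$ single-coordinate differences near $x$. So a single private release with purely additive error must err by $\Omega(\Lambda(f,x))$ on some input within distance $d$ of $x$.

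Theorem~\ref{thm:intro-main} gives the following additive errors, each with multiplicative error $1+\eta$.
\begin{itemize}
\item \emph{Triangles:} $\tO_\eta(1+\Delta_t)$, where $\Delta_t<N$ is the largest number of common neighbors of two vertices in the current graph. This answers the question of~\cite{ACS26}.
\item \emph{Copies of a fixed connected graph on $k$ vertices:} $\tO_\eta((1+D_t)^{k-2})$, where $D_t$ is the current maximum degree.
\item \emph{The size of a join of $d$ relations,} including self-joins and repeated tuples: $\tO_\eta(\Lambda)$. The size is a counting polynomial of degree $d$ in the tuple multiplicities.
\item \emph{The core numbers of all vertices:} $\tO_\eta(1)$. These are not polynomials, but adaptive queries recover them (Corollary~\ref{cor:core}).
\end{itemize}

The theorem is an asymptotic statement. The exponent hidden in $\tO_\eta$ is doubly exponential in $d$ and is very large already for $d=3$. The space used is polynomial.

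The proof has two parts. Section~\ref{sec:static} answers a long sequence of counting polynomials on a \emph{static} dataset, by induction on the degree. To our knowledge this is itself new for $d\ge2$. Section~\ref{sec:dynamic} encodes a turnstile stream as a static dataset, online and without losing the multiplicative guarantee.

\paragraph{Triangles with Purely Additive Error}
To measure what multiplicative error buys, we also settle the purely additive problem for triangles. Let
\[
\Psi(T,N)=\min\{T,\ T^{3/8}N^{5/8},\ T^{1/4}N,\ N^2\}.
\]

\begin{theorem}[Informal version of Theorems~\ref{thm:lower} and~\ref{thm:upper}]\label{thm:intro-tri}
For constant $\eps\le1$ and inverse polynomial $\delta$, the optimal purely additive error for counting triangles in fully dynamic graphs is $\tilde\Theta(\Psi(T,N))$.
\end{theorem}

For example, at $T=N^3$ the optimal purely additive error was known to lie between $N^{5/3}$ and $N^2$. Up to logarithms it is $N^{7/4}$, and a small constant multiplicative error lowers it to $N$. See Table~\ref{tab}.

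\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Source & Error & Notes\\\hline
\cite{RS25} & $(1,\ \tO(\min\{T,\sqrt{TN},T^{1/3}N,N^3\}))$ & ---\\\hline
\cite{RS25} & $(1,\ \Omega(\min\{T,T^{1/3}N^{2/3},N^2\}))$ & Lower bound\\\hline
Theorem~\ref{thm:upper} & $(1,\ \tO(\min\{T,T^{3/8}N^{5/8},T^{1/4}N,N^2\}))$ & ---\\\hline
Theorem~\ref{thm:main} & $(1+\eta,\ \tO_\eta(1+\Delta_t))$ & $\Delta_t<N$\\\hline
Theorem~\ref{thm:lower} & $(1+\eta,\ \Omega(\min\{T,T^{3/8}N^{5/8},T^{1/4}N,N^2,N/\eta\}))$ & Lower bound, $0\le\eta\le\frac1{160}$\\\hline
\end{tabular}
\caption{Event-level $(\eps,\delta)$-DP triangle counting on $N$ vertices over $T$ insertions and deletions.}
\label{tab}
\end{table}

\subsection{Prior Work}

\paragraph{Fully Dynamic Graphs}
Raskhodnikova and Steiner~\cite{RS25} proved the first two bounds in Table~\ref{tab}. Andersson, Jain, and Sivakumar~\cite{AJS26} gave bounds for triangles in terms of how much one edge contributes over the whole stream. Both works use purely additive error. Aryanfard, Henzinger, Saulpic, and Sricharan~\cite{AHSS25} showed that under \emph{item-level} privacy the product of the multiplicative and additive errors must be polynomial for subgraph counts and core numbers. Hence Theorem~\ref{thm:intro-main} has no item-level analogue.

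\paragraph{Multiplicative Error under Continual Release}
Without deletions, a monotone statistic can be tracked by detecting when it crosses each power of $1+\eta$~\cite{FHO21,GTZ26}. With deletions the number of crossings is unbounded. Joins under insertions were studied in~\cite{DCLSY24}, and maxima and minima of running sums with relative error in~\cite{LWY26}. The results of~\cite{ACS26} allow deletions and, unlike ours, can be achieved in polylogarithmic space.

\paragraph{Static Datasets}
The closest work to Section~\ref{sec:static} is PREM, by Ghazi et al.~\cite{PREM25}. It answers a given family of \emph{linear} counting queries with multiplicative and polylogarithmic additive error. We take from it the plan of running private multiplicative weights~\cite{HR10} on geometrically shrinking parts of the data. Charging each record only for the positive tests that involve it is due to Kaplan, Mansour, and Stemmer~\cite{KMS21} and Cohen and Lyu~\cite{CL23}. For linear queries, the weight updates and the charges are public. For higher degrees both depend on the data, and handling this is our main technical contribution. For one subgraph count, error close to the local sensitivity goes back to~\cite{NRS07,KRSY14}, and~\cite{KRSY14} bounds the sensitivity privately through its own sensitivity, as Algorithm~\ref{alg:static} does. Our use of derivatives of all orders is inspired by the concentration inequality of Kim and Vu~\cite{KV00}.

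\paragraph{From Static to Dynamic Data}
Qiu and Yi~\cite{QY22} reduce linear queries on fully dynamic data to static queries using a tree over the lifetimes of the items, with purely additive error. Our reduction also stores lifetimes in a tree. Its new ingredient is a random labeling that avoids subtracting deletions from insertions.

\subsection{Open Problems}

\paragraph{The dependence on $\eta$.} Our additive error is polynomial in $1/\eta$, while our lower bound is linear in $1/\eta$. Is $\tO(\Lambda/\eta)$ achievable?

\paragraph{Beyond constant degree.} The size of a maximum matching shares with a counting polynomial the property that a value $k$ is certified by $O(k)$ records. Does Theorem~\ref{thm:intro-main} extend to all monotone Lipschitz statistics with this property?

\section{Preliminaries and Notation}\label{sec:prelim}

We write $\log$ for the base 2 logarithm. Constants may depend on the degree $d$. Running times count operations on real numbers.

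\subsection{Data Streams}

A stream starts from $x_0=0$. Each of its $T$ updates adds one to a coordinate, subtracts one from a coordinate, or does nothing. It is \emph{strict turnstile} if $x_t\ge0$ for all $t$. In a \emph{graph stream} the coordinates are the pairs from $[N]$ and all frequencies stay in $\{0,1\}$. The stream does not depend on the algorithm's outputs. Our algorithms pad $T$ to a power of two, and a \emph{dyadic interval} is a node of the complete binary tree on $[T]$.

\subsection{Differential Privacy}

\begin{definition}[Differential Privacy~\cite{DMNS06}]
Two distributions $P,P'$ are \emph{$(\eps,\delta)$-close} if $P(O)\le e^\eps P'(O)+\delta$ and $P'(O)\le e^\eps P(O)+\delta$ for all events $O$. Two streams are \emph{neighbors} if they differ in at most two updates. An algorithm is $(\eps,\delta)$-DP if its entire output sequences on any two neighbors are $(\eps,\delta)$-close.
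\end{definition}

Allowing two updates covers the event-level definitions of both~\cite{ACS26} and~\cite{RS25}. Our lower bound only uses neighbors in which one insertion is replaced by an empty update, so it too holds under both definitions.

The binary tree mechanism~\cite{DNPR10,CSS11} releases vectors $v_1,\dots,v_T$ online, where $v_0=0$. It adds independent $\mathcal N(0,\sigma^2)$ noise to each coordinate of the increment of $v$ over each dyadic interval, and outputs the sum $\tilde v_t$ of the noisy increments that tile $[t]$. The coordinates of $\tilde v_t-v_t$ are independent centered Gaussians of variance $O(\sigma^2\log T)$. For a sequence $g$ with $g_0=0$, put
\[
V(g)=\max_t\|g_t\|_\infty\cdot\sum_t\|g_t-g_{t-1}\|_1 .
\]

\begin{lemma}[cf.~\cite{JKRSS23,RS25,AJS26}]\label{lem:tree}
If $v-v'$ is a sum of $O(1)$ sequences $g$ with $V(g)\le V_0$, then $\sigma^2=\tO(V_0)$ makes the releases of $v$ and $v'$ $(\eps,\delta)$-close.
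\end{lemma}
\begin{proof}
On each level of the tree, the squared increments of $g$ sum to at most $2V(g)$. So the vector of all increments moves by $O(\sqrt{V_0\log T})$ in $\ell_2$, and the guarantee of the Gaussian mechanism applies.
\end{proof}

\subsection{Other Preliminaries}

For a finite set $U$ and $R\subseteq U$, write $x^R=\prod_{i\in R}x_i$. A multilinear polynomial $f=\sum_Rc_Rx^R$ has derivatives $\partial_Sf=\sum_{R\supseteq S}c_Rx^{R\setminus S}$. Thus $\Lambda(f,X)=\max_{S\neq\emptyset}\partial_Sf(X)$.

\begin{lemma}\label{lem:poly}
Let $f$ be a multilinear counting polynomial of degree at most $d$, and let $X,X'\in\{0,1\}^U$ differ exactly on $D$. Then for every $S_0\subseteq U$,
\begin{align}
|f(X)-f(X')|&\le\sum_{\emptyset\ne S\subseteq D}\partial_Sf(X),\label{eq:taylor}\\
\sum_{S\supseteq S_0}X^{S\setminus S_0}\,\partial_Sf(X)&\le2^d\,\partial_{S_0}f(X),
\qquad \sum_{i}X_i\,\partial_{\{i\}}f(X)\le d\,f(X).\label{eq:euler}
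\end{align}
\end{lemma}
\begin{proof}
The first inequality follows from $f(X')=\sum_S\partial_Sf(X)(X'-X)^S$. In the second, the term $c_RX^{R\setminus S_0}$ appears on the left once for each $S$ with $S_0\subseteq S\subseteq R$. In the third, $c_RX^R$ appears $|R|$ times.
\end{proof}

\begin{lemma}[{Gaussian Hypercontractivity~\cite[Theorem 6.7]{Jan97}}]\label{lem:hyper}
Let $Y$ be a polynomial of degree at most $3$ in independent Gaussians, and let $0<\gamma\le1/2$. Then $|Y|=O(\log^{3/2}(1/\gamma))\sqrt{\mathbb E Y^2}$ with probability at least $1-\gamma$.
\end{lemma}

\section{Static Counting Polynomials via Degree Reduction}\label{sec:static}

In this section the dataset is a fixed vector $X\in\{0,1\}^U$, whose coordinates we call \emph{records}. All queries are multilinear counting polynomials.

Our algorithm reads $X$ only through noisy comparisons, which lets us separate the combinatorics from the probability. A \emph{test} is a function $q:\{0,1\}^U\to\mathbb R$, and its reply is yes or no. The reply yes is \emph{correct} if $q(X)\ge-1$, and no is correct if $q(X)\le1$. We will see that, essentially, only yes replies cost privacy.

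\begin{definition}[Estimator]\label{def:est}
A \emph{$(d,m,\beta)$-estimator} on $U$ is a deterministic online procedure. It receives queries $(f,b)$, where $f$ has degree at most $d$ and $b>0$, and answers each with a number $\hat f\ge0$. It accesses $X$ only through tests, and each test depends only on variables that occur in the queries so far. A run, possibly unfinished, is \emph{legal} if all its replies are correct and all its queries satisfy $\Lambda(f,X)\le b$. In every legal run:
\begin{enumerate}
\item[(E1)] Every answer satisfies $|\hat f-f(X)|\le f(X)/m+\beta b$.
\item[(E2)] Let $X'$ be within Hamming distance $m$ of $X$, and call $|q(X)-q(X')|$ the \emph{cost} of a test $q$. Each test has cost at most $1/m$, and the tests with reply yes have total cost at most $1/m$.
\end{enumerate}
\end{definition}

We build estimators by induction on $d$. Write a query as $f=\sum_ix_ig_i$. We keep public weights $w_i$ and predict $f(X)$ by $\sum_iw_ig_i(X)$, which has degree $d-1$. If a test finds the prediction wrong, we multiply each $w_i$ by about $\exp(\pm\lambda g_i(X))$. Let $P$ be the sum of the mispredicted queries. By~\eqref{eq:taylor}, the cost of the yes replies is governed by the \emph{loads} $\partial_SP(X)$. A potential argument shows that $P(X)$ is at most proportional to the number of records being learned. So only a small fraction of records acquire a large load, and we pass those to a fresh learner at the next level.

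The difficulty is that the updates $g_i(X)$ and the loads are private. Their running totals are counting polynomials of degree $d-1$, so we can estimate them inductively, but the error grows with the loads of \emph{pairs} of records. We therefore cap the loads of all sets, with smaller caps for larger sets. When a set of two or more records reaches its cap, we fuse it into one variable. Monomials containing it then have lower degree, and a second inductive call handles them. Changing a record changes few fused variables, because each of them accounts for part of that record's own capped load.

\paragraph{Parameters and state}
Let $d\ge1$, and let $c=c_{d-1}$ be the exponent that Theorem~\ref{thm:est} below provides for degree $d-1$. Set
\[
K=8m^{6c},\quad B_1=m^6K^d,\quad B_j=K^{d+1-j}\ \ (2\le j\le d+1),\quad \lambda=\frac1{m^3K^d},\quad Z=m^{d+3}B_1 .
\]
Let $U^*$ be the family of nonempty subsets of $U$ of size at most $d$. We use two sub-estimators, each of which keeps its state throughout.
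\begin{itemize}
\item $\cB$ is a $(d-1,m^6,K/8)$-estimator on $U$, run on $X$. In a legal run it answers a query $(g,4b)$ with error at most
\begin{equation}\label{eq:helper}
g(X)/m^6+Kb/2 .
\end{equation}
\item $\cC$ is a $(d-1,Z,Z^c)$-estimator on $U^*$, run on the dataset $Y$ with $Y_S=X^S$. Its tests are functions of $Y$, and hence of $X$.
\end{itemize}
Each level $\ell\in\{0,\dots,m-1\}$ stores polynomials $G^+_{\ell,i},G^-_{\ell,i}$ (initially $0$) and weights $w_{\ell,i}$ (initially $1/|U|$) for $i\in U$. It also stores a family $\cH_\ell\subseteq U^*$ of \emph{saturated} sets (initially empty). Define
\[
P_\ell=\sum_ix_i\,(G^+_{\ell,i}+G^-_{\ell,i}),\qquad A_0=U,\qquad A_{\ell+1}=\{i:\{i\}\in\cH_\ell\}.
\]
These polynomials are stored by their coefficients. The estimator does not know their values at $X$.

\begin{algo}[Update Subroutine]\label{alg:update}
\textbf{Input:} a level $\ell$, a sign $\sigma$, and polynomials $(h_i)_{i\in A_\ell}$.
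\begin{enumerate}
\item For each $i\in A_\ell$, add $h_i$ to $G^\sigma_{\ell,i}$.
\item For each $S\in U^*$, send $(\partial_SP_\ell,\,4B_{|S|+1})$ to $\cB$. If the answer exceeds $2B_{|S|}$, add $S$ to $\cH_\ell$.
\item For each $i\in U$, send $(G^+_{\ell,i},4B_2)$ and $(G^-_{\ell,i},4B_2)$ to $\cB$. With the answers $\hat G^+$ and $\hat G^-$, set $w_{\ell,i}=\exp(\lambda(\hat G^+-\hat G^-))/|U|$.
\end{enumerate}
\end{algo}

\begin{algo}[Degree-$d$ Estimator]\label{alg:est}
\textbf{Input:} a query $(f,b)$. By dividing $f$ by $b$ and multiplying the answer by $b$, assume $b=1$.
\begin{enumerate}
\item Distribute the terms $c_Rx^R$ of $f$ among polynomials $f^*,f_0,\dots,f_m$ as follows. The constant term goes to $f^*$. If $R$ contains a set $S\in\bigcup_\ell\cH_\ell$ with $|S|\ge2$, choose one such $S$ and put $c_R\,y_S\prod_{i\in R\setminus S}y_{\{i\}}$ into $f^*$. Otherwise put the term into $f_\ell$ for the largest $\ell$ with $R\cap A_\ell\ne\emptyset$.
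\item For $\ell=0,\dots,m-1$:
\begin{enumerate}
\item Write $f_\ell=\sum_{i\in A_\ell}x_ig_i$ by factoring one variable of $A_\ell$ out of each term. Let $p=\sum_{i\in A_\ell}w_{\ell,i}\,g_i$.
\item For $j=d-1,\dots,1$ and each $S$ of size $j$, send $(\partial_Sp,\,4K^{d-1-j})$ to $\cB$. If the answer exceeds $2K^{d-j}$, run Algorithm~\ref{alg:update} on $(\ell,-,(\partial_Sg_i)_i)$ and go back to step 1.
\item Send $(p,4K^{d-1})$ to $\cB$, and let $\hat p_\ell$ be the answer.
\item For $\sigma=\pm$, issue the test
\[
q(x)=\frac{\sigma\,(f_\ell(x)-\hat p_\ell)-\hat p_\ell/(4m)}{Z}-2 .
\]
If the reply is yes, run Algorithm~\ref{alg:update} on $(\ell,\sigma,(g_i)_i)$ and go back to step 1.
\end{enumerate}
\item Send $(f^*,1)$ to $\cC$. \textbf{Output} its answer plus $\sum_{\ell<m}\hat p_\ell$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:est}
For each $d\ge0$ there is an integer $c_d$ such that, for every $U$ and every integer $m\ge\max\{2^{d+7},\ln|U|\}$, there is a $(d,m,m^{c_d})$-estimator on $U$. In a legal run it answers $M$ queries in $(m|U|M)^{O(1)}$ steps, including the evaluation of its tests.
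\end{theorem}

For $d=0$ the queries are constants, which we return exactly, so $c_0=0$. In the next three lemmas, $d\ge1$, the theorem is assumed for $d-1$, and we consider a legal run of Algorithm~\ref{alg:est}.

An update at level $\ell$ adds $h=\sum_ix_ih_i$ to $P_\ell$. In step 2(d) we have $h=f_\ell$. In step 2(b), $h$ consists of some of the terms of $\partial_Sf_\ell$. In both cases, $\Lambda(f,X)\le1$ and step 1 imply that
\begin{equation}\label{eq:h}
\Lambda(h,X)\le1,\qquad h_i(X)\le1\text{ for all $i$},\qquad\text{no monomial of $h$ contains a set of $\cH_\ell$.}
\end{equation}

\begin{lemma}[Loads]\label{lem:loads}
The run of $\cB$ is legal. At all times, for all $\ell$ and $S\in U^*$, we have $\partial_SP_\ell(X)\le4B_{|S|}$. If $S\in\cH_\ell$, then also $\partial_SP_\ell(X)\ge B_{|S|}$.
\end{lemma}
\begin{proof}
We use induction along the run, with the extra claim that between updates each $S\notin\cH_\ell$ has load $\partial_SP_\ell(X)\le3B_{|S|}$. Every polynomial sent to $\cB$ has degree at most $d-1$, so we only need to check the bounds sent with them.

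Consider an update. By~\eqref{eq:h}, its first step leaves the loads of saturated sets unchanged and raises the others by at most $1$. So every load remains at most $4B_{|S|}$. As $B_j$ decreases with $j$, we get $\Lambda(\partial_SP_\ell,X)\le4B_{|S|+1}$. The coefficients of $G^\pm_{\ell,i}$ are at most those of $\partial_{\{i\}}P_\ell$, so $\Lambda(G^\pm_{\ell,i},X)\le4B_2$. Thus the bounds in Algorithm~\ref{alg:update} hold. By~\eqref{eq:helper}, the load of a set of size $j$ is estimated within $4B_j/m^6+KB_{j+1}/2\le B_j$. Hence a set that becomes saturated has load at least $B_j$, and a set that does not has load at most $3B_j$. Loads never decrease.

Now consider steps 2(b) and 2(c), treating the latter as the case $j=0$. For $|S|=d-1$ the polynomial $\partial_Sp$ is constant, so the bound holds. If a set $S$ of size $j\ge1$ causes no update, then $\partial_Sp(X)\le4K^{d-j}$ by~\eqref{eq:helper}. We reach size $j-1$ only if no set of size at least $j$ caused an update. So the bound $4K^{d-j}$ used for size $j-1$ holds as well.
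\end{proof}

\begin{lemma}[Margin]\label{lem:margin}
For an update $(\ell,\sigma,(h_i))$, let $u=\sum_iX_ih_i(X)$ and $v=\sum_iw_{\ell,i}h_i(X)$, with the weights from before the update. Then $\sigma(u-v)\ge(u+v+1)/(12m)$.
\end{lemma}
\begin{proof}
In step 2(b) we have $u\le\partial_Sf(X)\le1$. Also $v=\partial_Sp(X)\ge K^{d-j}\ge8$ by~\eqref{eq:helper}. So $v-u\ge(u+v+1)/2$.

In step 2(d) we have $u=f_\ell(X)$ and $v=p(X)$. A correct yes gives $\sigma(u-\hat p_\ell)\ge\hat p_\ell/(4m)+Z$. By~\eqref{eq:helper}, $|\hat p_\ell-v|\le v/m^6+K^d/2$. Therefore
\[
\sigma(u-v)\ \ge\ \frac v{4m}+Z-2|\hat p_\ell-v|\ \ge\ \frac v{5m}+1 .
\]
It follows that $\sigma(u-v)=|u-v|$ and $u+v+1\le2v+|u-v|+1\le(10m+2)|u-v|$.
\end{proof}

\begin{lemma}[Progress]\label{lem:progress}
Each level is updated at most $(|U|+1)B_1$ times. At all times, $X_i=0$ for every $i\in A_m$.
\end{lemma}
\begin{proof}
Let $n_\ell=\sum_{i\in A_\ell}X_i$. Fix $\ell<m$ and define
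\[
\theta_i=\lambda\big(G^+_{\ell,i}(X)-G^-_{\ell,i}(X)\big),\qquad \bar w_i=e^{\theta_i}/|U|,\qquad \Phi=\sum_{i\in U}(\bar w_i-X_i\theta_i).
\]
Initially $\Phi=1$. Since $A_\ell$ only grows, $\theta_i=0$ for $i\notin A_\ell$. So a summand of $\Phi$ can be negative only if $i\in A_\ell$ and $X_i=1$, and then it is at least $1-\ln|U|\ge-m$. Thus $\Phi\ge-mn_\ell$ at all times.

The weights $w_{\ell,i}$ are close to the ideal weights $\bar w_i$. Indeed, $G^+_{\ell,i}(X)+G^-_{\ell,i}(X)\le\partial_{\{i\}}P_\ell(X)\le4B_1$, so~\eqref{eq:helper} gives
\[
|\ln(w_{\ell,i}/\bar w_i)|\le\lambda\,(4B_1/m^6+KB_2)=5/m^3 .
\]
Consider an update, with $u$ and $v$ as in Lemma~\ref{lem:margin}, and let $\bar v=\sum_i\bar w_ih_i(X)$. Then $|\bar v-v|\le v/m^2$. The update adds $\sigma\lambda h_i(X)$ to $\theta_i$, where $0\le h_i(X)\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the change in $\Phi$ is at most
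\[
\sigma\lambda(\bar v-u)+\lambda^2\bar v\ \le\ -\lambda\Big(\sigma(u-v)-\frac{2v}{m^2}\Big)\ \le\ -\frac{\lambda(u+1)}{12m}.
\]
The values $u$ sum to $P_\ell(X)$ over the updates of level $\ell$. Using $\lambda B_1=m^3$, we get
\[
P_\ell(X)+\#\{\text{updates of level }\ell\}\ \le\ \frac{12m(1+mn_\ell)}{\lambda}\ \le\ \frac{12(n_\ell+1)B_1}{m}.
\]
This proves the first claim. Each $i\in A_{\ell+1}$ has $\partial_{\{i\}}P_\ell(X)\ge B_1$, so~\eqref{eq:euler} gives $n_{\ell+1}B_1\le dP_\ell(X)$. As $m\ge120d$, we get $n_{\ell+1}\le(n_\ell+1)/10$. These are integers, so $n_{\ell+1}\le n_\ell/5$. Hence $n_m\le|U|\,5^{-m}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The tests of Algorithm~\ref{alg:est} are those of step 2(d), of $\cB$, and of $\cC$. All of them involve only records that occur in the queries so far. We check the remaining properties in turn.

\paragraph{Error}
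The polynomial $f^*$ has degree at most $d-1$. For a nonempty set $\mathcal S$ of its variables, $\partial_{\mathcal S}f^*(Y)\le\partial_{\bigcup\mathcal S}f(X)\le1$. So the run of $\cC$ is legal. By Lemma~\ref{lem:progress}, $f_m(X)=0$, and therefore $f(X)=f^*(Y)+\sum_{\ell<m}f_\ell(X)$.

When step 3 is reached, both tests at each level have received the reply no. So $|f_\ell(X)-\hat p_\ell|\le\hat p_\ell/(4m)+3Z$, which implies $|f_\ell(X)-\hat p_\ell|\le f_\ell(X)/m+4Z$. Adding the error of $\cC$, the total error is at most $f(X)/m+4mZ+Z^c$. Since $Z=m^{O(1)}$, this gives (E1) for a suitable $c_d$.

\paragraph{Cost}
Let $X'$ differ from $X$ on a set $D$ with $|D|\le m$. Then $D$ has at most $m^d$ nonempty subsets of size at most $d$. By~\eqref{eq:taylor}, a test in step 2(d) costs at most $Z^{-1}\sum_{\emptyset\ne S\subseteq D}\partial_Sf_\ell(X)\le m^d/Z$. Each yes in this step adds $f_\ell$ to $P_\ell$. By Lemma~\ref{lem:loads}, these yes replies have total cost at most
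\[
\frac1Z\sum_{\ell<m}\ \sum_{\emptyset\ne S\subseteq D}\partial_SP_\ell(X)\ \le\ \frac{4m^{d+1}B_1}{Z}\ =\ \frac4{m^2}.
\]
The tests of $\cB$ satisfy both bounds of (E2) with $m^{-6}$ in place of $1/m$.

It remains to treat $\cC$. Let $Y'_S=(X')^S$. The variables in the queries to $\cC$ are singletons and saturated sets, and we count those on which $Y$ and $Y'$ differ. There are at most $m$ such singletons. If $Y_S\ne Y'_S$, then $S_0=S\cap D$ is nonempty and $X^{S\setminus S_0}=1$. Saturated sets have load at least $1$. So for fixed $\ell$ and $S_0$, the number of such $S\in\cH_\ell$ is at most
\[
\sum_{S\supseteq S_0}X^{S\setminus S_0}\,\partial_SP_\ell(X)\ \le\ 2^d\,\partial_{S_0}P_\ell(X)\ \le\ 2^{d+2}B_1,
\]
by~\eqref{eq:euler}. The total is at most $m+2^{d+2}m^{d+1}B_1\le Z$.

Let $Y''$ agree with $Y'$ on the variables sent to $\cC$ in this run, and with $Y$ elsewhere. Then $Y''$ is within distance $Z$ of $Y$, and every test of $\cC$ has the same value at $Y''$ as at $Y'$. So these tests satisfy both bounds of (E2) with $1/Z$. Finally, $4/m^2+m^{-6}+1/Z\le1/m$.

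\paragraph{Running time}
Each return to step 1 follows an update, and there are $(m|U|)^{O(1)}$ updates by Lemma~\ref{lem:progress}. Each pass and each update makes $(m|U|)^{O(1)}$ operations and queries to the sub-estimators. The bound follows by induction.
\end{proof}

We now supply the replies privately and remove the need to know a bound $b$.

\begin{algo}[Static Mechanism]\label{alg:static}
Run a $(d,m,\beta)$-estimator with $\beta=m^{c_d}$. Let $Q=(m|U|M)^{O(1)}$ bound the number of steps that the procedure below takes on $M$ queries in a legal run, and abort after $Q$ steps. Let $\Gamma=\ln(2Q/\delta)$. Reply yes to a test $q$ with probability $1/(1+e^{-\Gamma q(X)})$, using fresh randomness. Answer constant queries exactly. On any other query $f$:
\begin{enumerate}
\item Let $b_d$ be the largest coefficient of a non-constant term of $f$.
\item For $j=d-1,\dots,1$, send $(\partial_Sf,b_{j+1})$ to the estimator for each $S$ of size $j$. With $\mu$ the largest answer, let $b_j=2\mu+2\beta b_{j+1}$.
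\item \textbf{Output} the estimator's answer to $(f,b_1)$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:static}
Let $d,r\ge1$ and $\eps,\delta,\eta\in(0,1/2]$. For a suitable $m$, Algorithm~\ref{alg:static} answers $M$ adaptively chosen multilinear counting polynomials of degree at most $d$ in polynomial time. Its outputs on any two datasets within Hamming distance $r$ are $(\eps,\delta)$-close. With probability at least $1-\delta$, every answer satisfies
\[
|\hat f-f(X)|\le\eta f(X)+\Big(\frac{r\log(|U|M/\delta)}{\eps\eta}\Big)^{O(1)}\Lambda(f,X).
\]
It reads only those records that have occurred in a query.
\end{theorem}
\begin{proof}
Take $m\ge\max\{2^{d+7},\ln|U|,r,1/\eta,9\Gamma^2/\eps\}$. As $\Gamma$ depends only logarithmically on $m$, some $m=(r\log(|U|M/\delta)/(\eps\eta))^{O(1)}$ works.

\paragraph{Error}
Each reply is incorrect with probability at most $e^{-\Gamma}$. So all replies are correct with probability at least $1-\delta/2$. Assume this, and let $\Lambda=\Lambda(f,X)$. We claim that
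\[
\max_{|S|\ge j}\partial_Sf(X)\ \le\ b_j\ \le\ (8\beta)^{d-j}\Lambda .
\]
This holds for $j=d$, because $c_R\le\partial_Rf(X)$ with equality when $|R|=d$. If it holds for $j+1$, the queries in round $j$ keep the run legal. Then (E1) gives $\partial_Sf(X)\le b_j$ for $|S|=j$, and $b_{j+1}\le b_j\le4\Lambda+4\beta b_{j+1}$. This proves the claim. Hence the run is legal, it does not abort, and the output has error at most $f(X)/m+(8\beta)^d\Lambda$.

\paragraph{Privacy}
Fix $X'$ within distance $r$ of $X$, and fix the coins of the analyst who chooses the queries. The tests and outputs are then determined by the replies. Run the mechanism on $X$. For the $k$th test $q_k$, let $p_k$ be the probability of yes, let $o_k\in\{0,1\}$ indicate a yes, and let $\alpha_k=\min\{1,\ m|q_k(X)-q_k(X')|\}$.

Given the past, $\mathbb E\,e^{-o_k\alpha_k}=1-p_k(1-e^{-\alpha_k})\le e^{-p_k\alpha_k/2}$. So $\exp\sum_k(p_k/2-o_k)\alpha_k$ has expectation at most $1$. By Markov's inequality, with probability at least $1-\delta/2$,
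\[
\sum_kp_k\alpha_k\le2\sum_ko_k\alpha_k+2\Gamma .
\]
Consider a sequence of replies that satisfies this and is correct for $X$. By (E2), $\sum_ko_k\alpha_k\le1$, and $z_k=\Gamma(q_k(X')-q_k(X))$ satisfies $|z_k|=\Gamma\alpha_k/m\le1$. A yes contributes at most $|z_k|$ to the log-likelihood ratio of $X$ against $X'$. A no contributes $\ln(1+p_k(e^{z_k}-1))\le2p_k|z_k|$. The total is at most
\[
\frac\Gamma m\Big(\sum_ko_k\alpha_k+2\sum_kp_k\alpha_k\Big)\le\frac{\Gamma(5+4\Gamma)}m\le\eps .
\]
Such sequences have probability at least $1-\delta$ under $X$. The same argument applies with $X$ and $X'$ exchanged.
\end{proof}

\section{Continual Counting Polynomials via Random Expiry Labels}\label{sec:dynamic}

We now encode a stream as a static dataset. Recording insertions and deletions separately would create negative coefficients. Instead, we write each frequency as a number of records that have not yet expired. A record's expiry time is unknown when the record is created, so we name it by a random \emph{label}. At each step we retire one label, and later queries omit it. We retire the label of a present record exactly when one expires, and an unused label otherwise. The retired labels then come in uniformly random order, whatever the stream is.

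For an item $i$, a dyadic interval $I=[t_0,t_1]$ with parent $I^\uparrow$, and $t\in I$, let
\[
\mu_{i,I}(t)=\min_{t_0\le s\le t}x_s[i],\qquad z_{i,I}(t)=\mu_{i,I}(t)-\mu_{i,I^\uparrow}(t),
\]
where $\mu_{i,I^\uparrow}=0$ if $I$ is the root. Telescoping gives $x_t[i]=\sum_{I\ni t}z_{i,I}(t)$. For a left child, $z_{i,I}=0$. For a right child, $z_{i,I}=\max\{0,\mu_{i,I}-\kappa\}$, where $\kappa$ is the minimum of $x_s[i]$ over the left sibling. So on a strict turnstile stream, every $z_{i,I}$ is non-negative and non-increasing, and it drops by at most one per step. Define its set of \emph{expiry times}
\[
E_{i,I}=\{s\in(t_0,t_1]:z_{i,I}(s)<z_{i,I}(s-1)\}\ \cup\ \{t_1+1,\dots,t_1+z_{i,I}(t_1)\}\ \subseteq\ [2T].
\]
Then $z_{i,I}(t)=|\{s\in E_{i,I}:s>t\}|$ for $t\in I$. The size $|E_{i,I}|=z_{i,I}(t_0)$ is known at time $t_0$, and $E_{i,I}\cap[t]$ is known at time $t\in I$.

\begin{algo}[Continual Mechanism]\label{alg:dynamic}
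Run Algorithm~\ref{alg:static} with $r=12(2\log T+1)$. The records are the triples $(i,I,k)$ with $i\in[n]$, $I$ dyadic, and $k\in[2T]$. At time $t$:
\begin{enumerate}
\item For each $i$ and each $I$ that starts at $t$, draw a uniformly random set $J_{i,I}\subseteq[2T]$ of size $|E_{i,I}|$. Set $X_{i,I,k}=1$ for $k\in J_{i,I}$, and $X_{i,I,k}=0$ otherwise.
\item For each $i$, each $I\ni t$, and each $s\le t$ for which $\pi_{i,I}(s)$ is undefined, draw $\pi_{i,I}(s)$ uniformly among the labels not yet used by $\pi_{i,I}$. Draw it from $J_{i,I}$ if $s\in E_{i,I}$, and from $[2T]\setminus J_{i,I}$ otherwise.
\item Given a query $f$, replace its $i$th variable by
\[
\xi_{t,i}=\sum_{I\ni t}\ \sum_{k\notin\pi_{i,I}([t])}x_{i,I,k}
\]
for each $i$. Expand, and reduce all positive exponents to one. \textbf{Output} the answer of Algorithm~\ref{alg:static} to the resulting polynomial $F$.
\end{enumerate}
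\end{algo}

\begin{theorem}\label{thm:main}
For each $d\ge1$ there is a constant $C_d$ such that the following holds for all $\eps,\delta,\eta\in(0,1/2]$. On strict turnstile streams, Algorithm~\ref{alg:dynamic} is $(\eps,\delta)$-DP and answers $M$ adaptively chosen counting polynomials of degree at most $d$, posed at arbitrary times. With probability at least $1-\delta$, the answer $\hat f$ to every query $f$, posed at a time $t$, satisfies
\[
|\hat f-f(x_t)|\le\eta f(x_t)+\Big(\frac{\log(nTM/\delta)}{\eps\eta}\Big)^{C_d}\Lambda(f,x_t).
\]
The running time is polynomial in $n$, $T$, $M$, $1/\eps$, $1/\eta$, and $\log(1/\delta)$.
\end{theorem}

We first show that the expiry times are stable.

\begin{lemma}\label{lem:expiry}
The expiry times of two neighboring streams satisfy $\sum_{i,I}|E_{i,I}\,\triangle\,E'_{i,I}|\le12(2\log T+1)$.
\end{lemma}
\begin{proof}
For a function $g$ on $I=[t_0,t_1]$, let $\|g\|=|g(t_1)|+\sum_{t_0<s\le t_1}|g(s)-g(s-1)|$. This is a norm, and $|E_{i,I}\triangle E'_{i,I}|=\|z_{i,I}-z'_{i,I}\|$. The definitions of $\mu$ and $z$ make sense for arbitrary integer sequences. Neighbors differ by at most four \emph{shifts}, each of which adds $\pm1$ to one frequency from some time $t^*$ on. By the triangle inequality and symmetry, it suffices to bound the effect of one shift by $+1$, on an item $i$.

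The change in $\mu_{i,I}$ is identically $1$ if $t^*\le t_0$, and identically $0$ if $t^*>t_1$. Otherwise it is $0$ before $t^*$, and at $t\ge t^*$ it is the indicator of $\min_{t^*\le s\le t}x_s[i]<\min_{t_0\le s<t^*}x_s[i]$. In all cases it is a non-decreasing function with values in $\{0,1\}$. The change in $z_{i,I}$ is a difference of two such functions, so it has norm at most $3$. It vanishes unless $I$ is the root or $t^*\in I^\uparrow$, and there are $2\log T+1$ such intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Queries up to time $t$ involve only intervals that have started by time $t$. So every record that Algorithm~\ref{alg:static} reads has been set, and Algorithm~\ref{alg:dynamic} runs online. It takes polynomial time since $|U|=O(nT^2)$.

For a fixed stream, its outputs have the same distribution as in the following offline experiment. Draw independent uniformly random permutations $\pi_{i,I}$ of $[2T]$, let $J_{i,I}=\pi_{i,I}(E_{i,I})$, and run step 3 on the resulting dataset $X$. Indeed, for a fixed set $E$, a uniform permutation can be sampled by first choosing the image of $E$ uniformly, and then choosing uniform bijections on $E$ and on its complement one value at a time. We analyze the offline experiment.

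\paragraph{Privacy}
Use the same permutations for two neighboring streams. The map from $f$ to $F$ is then the same for both. By Lemma~\ref{lem:expiry}, the two datasets are within distance $r$. So the outputs are $(\eps,\delta)$-close by Theorem~\ref{thm:static}. Averaging over the permutations preserves this.

\paragraph{Error}
We have $\xi_{t,i}(X)=\sum_{I\ni t}|\{s\in E_{i,I}:s>t\}|=x_t[i]$. So $F$ is a multilinear counting polynomial of degree at most $d$ with $F(X)=f(x_t)$.

Let $S$ be a nonempty set of records with $\partial_SF\ne0$, so that $|S|\le d$. Write $\nabla_if(x)=f(x+e_i)-f(x)$, where $e_i$ is the $i$th unit vector. Since $F$ is multilinear and agrees with $f\circ\xi_t$ on Boolean inputs,
\[
\partial_SF(X)=\Big(\prod_{(i,I,k)\in S}\nabla_i\Big)f(x'),
\]
where $x'$ is the value of $\xi_t$ after setting the records in $S$ to zero. Thus $0\le x'\le x_t$. Taylor's formula gives $\nabla_i=\sum_{j\ge1}\partial_i^j/j!$, and all derivatives of $f$ are non-decreasing on the non-negative orthant. Hence $\Lambda(F,X)\le(e-1)^d\Lambda(f,x_t)$, and Theorem~\ref{thm:static} gives the error bound.
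\end{proof}

The number of copies of a fixed graph with $d$ edges is a multilinear counting polynomial of degree $d$. Its derivative $\partial_S$ counts the copies that contain $S$ once the pairs in $S$ are added to the graph. This gives the sensitivities quoted in the introduction.

The \emph{core number} of a vertex is the largest $k$ such that the vertex lies in a subgraph of minimum degree $k$.

\begin{corollary}\label{cor:core}
On graph streams, the core numbers of all vertices can be released with $(\eps,\delta)$-DP and, with probability at least $1-\delta$, with error $(1+\eta,\tO_\eta(1))$.
\end{corollary}
\begin{proof}
At each time and for each $k\in[N]$, start from the set of all vertices. Repeatedly query the degree of each remaining vertex within the remaining set, and remove those whose answer is below $k$, until none is removed. For each vertex, report the largest $k$ for which it remains, or $0$ if there is none. This uses at most $TN^3$ linear queries with $\Lambda\le1$, so all answers have error $(1+\eta,\beta)$ with $\beta=\tO_\eta(1)$.

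Let $v$ have core number $k^*$. If $v$ remains for $k$, then the final set has minimum degree at least $(k-\beta)/(1+\eta)$, so $k\le(1+\eta)k^*+\beta$. If $k\le(1-\eta)k^*-\beta$, then no vertex of a subgraph of minimum degree $k^*$ is ever removed, so $v$ remains.
\end{proof}

\section{Continual Triangle Counting with Purely Additive Error}\label{sec:tri}

We begin with the lower bound, which also covers multiplicative error. As in~\cite{RS25}, we hide a matrix in a bipartite graph and use triangles to read off sums of submatrices, an idea from~\cite{ELRS23}. We reconstruct the matrix with Hadamard queries, as in~\cite{DY08}. The improvement comes from making the matrix rectangular and changing the query on its long side only rarely.

\begin{theorem}\label{thm:lower}
Let $N\ge4$, $T\ge13$, $\eps\le1$, $\delta\le0.1$, and $0\le\eta\le1/160$. Suppose an $(\eps,\delta)$-DP algorithm counts triangles on every graph stream with error $(1+\eta,\beta)$ with probability at least $0.9$, for a fixed $\beta$. Then $\beta=\Omega(\min\{\Psi(T,N),N/\eta\})$.
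\end{theorem}
\begin{proof}
Let $w=\lfloor\min\{N/2,T/13\}\rfloor$ and $R=T/(13w)\ge1$. Let $a,b\le N/4$ be powers of two with
\begin{equation}\label{eq:ab}
b^2\le R,\qquad a^2b\le R,\qquad \eta\sqrt{ab}\le1/160 .
\end{equation}
We show that $\beta>w\sqrt{ab}/160$. Suppose not.

Take disjoint vertex sets $V_1,V_2,V_3$ of sizes $a,b,w$, and a uniformly random matrix $X\in\{0,1\}^{V_1\times V_2}$. The stream begins with one update for each entry of $X$, which inserts that edge if the entry is $1$ and does nothing otherwise. Let $Q_1$ and $Q_2$ be $\pm1$ Hadamard matrices of orders $a$ and $b$. The positive and negative entries of their rows define $2a$ subsets of $V_1$ and $2b$ subsets of $V_2$. For each of these sets $S_2\subseteq V_2$, do the following.
\begin{enumerate}
\item Insert all edges between $V_3$ and $S_2$.
\item For each of the sets $S_1\subseteq V_1$ in turn, insert and then delete all edges between $V_3$ and $S_1$.
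\item Delete the edges between $V_3$ and $S_2$.
\end{enumerate}
The number of updates is at most $ab+4wb^2+8wa^2b\le13wR=T$. Flipping one entry of $X$ changes one update.

When $S_1$ and $S_2$ are both joined to $V_3$, the graph has $w\sum_{i\in S_1,j\in S_2}X_{ij}\le wab$ triangles. With probability at least $0.9$, all these counts are estimated within $\eta wab+\beta\le w\sqrt{ab}/80$. Each entry of $Q_1XQ_2^\top$ is a signed sum of four counts divided by $w$, so we learn it within $\sqrt{ab}/20$. The map $X\mapsto Q_1XQ_2^\top/\sqrt{ab}$ is orthogonal. Inverting it gives a matrix at squared Frobenius distance at most $ab/400$ from $X$, and rounding recovers $99\%$ of the entries. So an average entry is guessed correctly with probability at least $0.89$. But privacy bounds this probability by $(e^\eps+\delta)/(1+e^\eps)<0.76$, a contradiction.

It remains to choose $a$ and $b$. If $T/13\le N/2$, then $a=b=1$ gives $\beta=\Omega(T)$. Otherwise $w=\Theta(N)$ and $R=\Theta(T/N)$. Take $b=\Theta(\min\{\sqrt R,N\})$ and $a=\Theta(\min\{\sqrt{R/b},N\})$ satisfying the first two conditions of~\eqref{eq:ab}. Then $ab=\Omega(\min\{R^{3/4},\sqrt{RN},N^2\})$, so $w\sqrt{ab}=\Omega(\Psi(T,N))$. If the third condition fails, halve $a$ or $b$ until it first holds. At that point $w\sqrt{ab}=\Omega(N/\eta)$.
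\end{proof}

\begin{remark}[Negative Coefficients]
The same reconstruction shows that Theorem~\ref{thm:main} fails for signed coefficients, even when $d=1$. If the rows of an $n\times n$ Hadamard matrix are answered on $X\in\{0,1\}^n$ within $\eta|f(X)|+\beta$, then $X$ is determined within $\eta\sqrt n+\beta$ in $\ell_2$. So $\beta=\Omega(\sqrt n)$ for small constant $\eta$.
\end{remark}

The matching algorithm mirrors the hard instance. It sorts the vertices into heavy, medium, and light by how often they are updated. Triangles without a heavy vertex are released directly. The others are counted in a noisy adjacency matrix, as is done in the local model~\cite{ELRS23}. This is too noisy only for triangles with one heavy and two light vertices. For those, we cancel the leading noise term using noisy counts of common neighbors.

\begin{algo}[Additive Triangle Estimator]\label{alg:tri}
\textbf{Input:} parameters $1\le a\le b\le N\le T$. Each of the four releases below uses its own binary tree mechanism, with privacy parameters $(\eps/4,\delta/5)$ and the stated value of $V_0$ in Lemma~\ref{lem:tree}. At time $t$:
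\begin{enumerate}
\item Release the number $c_t(v)$ of updates so far that touch $v$, for all vertices $v$, with $V_0=O(1)$. Let $\zeta=\tO(1)$ bound all errors of this release with probability $1-\delta/5$.
\item Let $H_t$ (heavy) be the set of vertices whose released count has ever exceeded $T/a+\zeta$. Let $L_t$ (light) be the set of vertices whose released count has never exceeded $T/b+\zeta$. If $b=N$, take $L_t=\emptyset$ instead. If $a=N$, take $H_t=[N]$ instead.
\item Release:
\begin{itemize}
\item the edge indicators $A_{uv}$, with $V_0=O(1)$;
\item the number $\tau$ of triangles that avoid $H_t$, with $V_0=\tO(NT/a)$, using $\tilde\tau=0$ if $a=N$;
\item for each pair $uv$, the number $W_{uv}$ of common neighbors in $L_t$, with $V_0=\tO(T/b)$.
\end{itemize}
\item Call a triple of vertices that meets $H_t$ \emph{special} if it has two light vertices, and \emph{ordinary} otherwise. \textbf{Output}
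\[
\tilde\tau+\sum_{\{u,v,w\}\text{ ordinary}}\tilde A_{uv}\tilde A_{vw}\tilde A_{uw}
+\sum_{u\in H_t,\,v\in L_t}\tilde A_{uv}\tilde W_{uv}
-\sum_{\{u,v,w\}\text{ special}}\tilde A_{uv}\tilde A_{vw}\tilde A_{uw}.
\]
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:upper}
For $\eps\in(0,1]$ and $\delta\in(0,1/2]$, there is a polynomial-time $(\eps,\delta)$-DP algorithm that counts triangles on graph streams with purely additive error $\tO(\Psi(T,N))$, with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
We first analyze Algorithm~\ref{alg:tri} for $T\ge N$. Condition on the entire output of step 1, and assume that its errors are at most $\zeta$. The sets $H_t$ and $L_t$ are then fixed, with $H_t$ growing and $L_t$ shrinking. Since $\sum_vc_t(v)\le2T$, at most $2a$ vertices are heavy and at most $2b$ are not light. Also $c_t(v)=\tO(T/a)$ for $v\notin H_t$, and $c_t(v)=\tO(T/b)$ for $v\in L_t$.

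\paragraph{Privacy}
A neighboring stream changes the histories of at most four pairs. Change them one at a time. In each intermediate sequence of graphs, at most $c_t(v)+2$ edge changes touch $v$ by time $t$. Two consecutive sequences differ in a single pair $uv$, by an amount $\chi_t\in\{-1,0,1\}$ that changes at most twice. So the difference in $A$ has $V=O(1)$.

The difference in $\tau$ is $\chi_tk_t$. Here $k_t$ is the number of common neighbors of $u$ and $v$ outside $H_t$ if $u,v\notin H_t$, and is $0$ otherwise. It starts at $0$ and is at most $N$. It increases by at most one for each insertion at $u$ or $v$, and only while neither is heavy. So its total variation is $\tO(T/a)$, and $V=\tO(NT/a)$.

For $w\notin\{u,v\}$, the difference in $W_{uw}$ is $\chi_tA_{vw}$ while $v\in L_t$, and $0$ afterwards. The same holds with $u$ and $v$ exchanged, and no other entry changes. These differences are at most $1$ in absolute value and have total variation $\tO(T/b)$. So $V=\tO(T/b)$.

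By Lemma~\ref{lem:tree}, each release in step 3 is $(\eps/4,\delta/5)$-close on the two streams. Composing with step 1, and adding the probability $\delta/5$ that step 1 is inaccurate, gives $(\eps,\delta)$-DP.

\paragraph{Error}
Fix $t$. Without noise, $\sum_{u\in H_t,v\in L_t}A_{uv}W_{uv}$ counts each special triangle twice, so the output is exact. The error is therefore a multilinear polynomial of degree at most $3$, without constant term, in independent centered Gaussians. Its monomials are orthogonal, so their second moments add. Write $\nu_{uv}=\tilde A_{uv}-A_{uv}$. Up to $\tO(1)$ factors, the contributions are as follows.
\begin{itemize}
\item The noise in $\tilde\tau$ contributes $NT/a$.
\item The monomials containing the noise in some $\tilde W_{uv}$ contribute $aN\cdot T/b$.
\item For $u$ heavy and $v$ light, the coefficients of $\nu_{uv}$ in the last two sums are $W_{uv}$ and $-W_{uv}$, and they cancel. Ordinary triples give a coefficient of at most $2b$. These monomials contribute $aN\cdot b^2$.
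\item For $u$ heavy and $v$ not light, the coefficient of $\nu_{uv}$ is at most $N$. These contribute $ab\cdot N^2$.
\item For $u,v\notin H_t$, the coefficient of $\nu_{uv}$ is at most $2a$ in absolute value. These contribute $N^2\cdot a^2$.
\item A monomial of degree $2$ or $3$ in $\nu$ comes from a single triple that meets $H_t$. These contribute $aN^2$.
\end{itemize}
Since $a\le b\le N$, the second moment of the error is
\[
\tO\Big(\frac{NT}a+\frac{aNT}b+abN^2\Big).
\]
The second term is absent if $b=N$, and the first is absent if $a=N$. By Lemma~\ref{lem:hyper} and a union bound, the error at all times is at most $\tO(1)$ times the square root of this quantity, except with probability $\delta/2$.

\paragraph{Parameters}
For $N\le T\le N^3$, take $a=(T/N)^{1/4}$ and $b=a^2$. All three terms equal $a^3N^2$, so the error is $\tO(T^{3/8}N^{5/8})$. For $N^3\le T\le N^4$, take $a=\sqrt T/N$ and $b=N$, which gives $\tO(T^{1/4}N)$. For $T\ge N^4$, take $a=b=N$, which gives $\tO(N^2)$. Finally, for $T<N$, release the triangle count directly with the binary tree mechanism. The analysis of $\tau$ above, with no heavy vertices, gives $V=O(T^2)$, and so the error is $\tO(T)$.
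\end{proof}

\end{document}
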